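\documentclass[pra,twocolumn,aps]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\proj}[1]{|#1\rangle\langle#1|}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Einstein, Podolsky, Rosen, Shannon, and Aumann}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the Einstein-Podolsky-Rosen experiment, a short message reconciles two
observers' descriptions of a particle. This remains true when the
particle's entangled partner is scrambled over two laboratories of any
size. For a $d$-level particle and any fixed small error, $2\log_2d+O(1)$
bits are sufficient, and in general necessary, for both observers to name
its pure state. With no error, $3\log_2d+4$ bits suffice on average. No
such bound exists for three laboratories, nor for predicting a prescribed
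spin component; an explicit function governs the cost of the latter task.
\end{abstract}

\maketitle

In June 1935, a few weeks after the article of Einstein, Podolsky, and
Rosen (EPR) had appeared \cite{epr}, Einstein sent Schr\"odinger a parable
about a ball and two closed boxes \cite{fine}. Whoever opens one box learns
the contents of the other. Nearly seventy years later, Peres \cite{peres}
asked where this knowledge resides. His answer, inspired by Shannon, was
that it stays with the observer who acquired it. When Alice measures one
spin of a singlet, she describes the second spin by a pure state, while Bob
keeps his mixed one. Both are right, and their descriptions merge only when
her message reaches him.

That message is a single bit, but the example is special. Alice holds the
\emph{whole} partner of the spin, so that she can measure it in its Schmidt
basis. Suppose that the partner has interacted with two large laboratories,
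hers and Bob's, and is now encoded in their joint state. A tripartite state
has in general no Schmidt decomposition, as Peres himself discussed
\cite{schmidt}. The observers could measure everything and exchange all
their results. Must the conversation then grow with the laboratories?

Several earlier works come close to this question. Aumann showed that two
Bayesians with a common prior cannot agree to disagree \cite{aumann}.
Aaronson showed that, however large their classical records, they can agree
on a probability within $\eps$, with fixed confidence, by exchanging
$O(1/\eps^2)$ bits \cite{aaronson}. The quantum counterparts
\cite{bfm,ct,ld} say when descriptions are compatible or must coincide, but
do not count bits. Walgate, Short, Hardy, and Vedral proved that two
orthogonal pure states can always be distinguished locally \cite{wshv}.
This settles our problem for a spin $\frac12$, but with a message as long
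as the logarithm of a laboratory's dimension. George and Alhejji recently
extended that result to infinite dimensions, where a given error is reached
with a finite number of bits that depends on the states \cite{ga}. Finally,
for many identical copies of a $d$-level system, state merging \cite{how}
followed by a measurement gives at most $2\log d$ bits per copy.
(Logarithms are to base 2.) The single-copy versions of merging known to me
either involve the spectra of the laboratories \cite{dbwr}, or use
additional entanglement \cite{bcr}.

We shall see that for a single copy, with no additional resource, the size
of the laboratories is irrelevant, and we shall find the worst-case cost up
to an additive constant.

Let us fix the rules. A system $S$ of dimension $d\ge2$, and two systems
$A$ and $B$ of arbitrary finite dimensions, are in a known pure state
$\psi$. Alice may do anything to $A$, and Bob to $B$. They keep private
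records and exchange classical bits, in any number of rounds. As in the EPR
criterion of reality, nobody touches $S$. At the end, each observer names a
unit vector $\xi$ of $S$. The protocol has \emph{error} $\eps$ if, for each
observer, $S$ would pass the test $\proj\xi$ with overall probability at
least $1-\eps$. Error zero thus means that they always name the same state,
and are always right.

\medskip\noindent\textbf{Theorem 1.} \emph{Let $0<\eps<\frac12$.}

\emph{(a) For every $\psi$ there is a protocol with error $\eps$ that never
uses more than $2\log(d/\eps)+23$ bits. With probability at least $1-\eps$,
the observers name the same vector and $S$ passes the test.}

\emph{(b) For every $d$ there is a $\psi$ for which any protocol with error
$\eps$ needs at least $2\log d-2+2\log(1-2\eps)$ bits.}
\medskip

The proof of (a) starts from a number on which the observers almost agree
before they have spoken. Restrict $A$ and $B$ to the supports of the
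reduced states $\rho_A$ and $\rho_B$. Let $P_j$ be the spectral projector
of $\rho_A$ for the interval $(2^{-j-1},2^{-j}]$, and let $Q_k$ be that of
$\rho_B$ for $(2^{-k-1},2^{-k}]$. I call $j$ and $k$ the \emph{scales}.
With $p_j=\Tr P_j\rho_A$ and $q_k=\Tr Q_k\rho_B$, we have
\begin{equation}
\rank P_j\le2^{j+1}p_j,\qquad \rank Q_k\le2^{k+1}q_k. \label{rank}
\end{equation}
Let $w_{jk}=\|P_jQ_k\psi\|^2$. The marginal of the vector $P_jQ_k\psi$ on
$B$ has rank at most $d\rank P_j$, and is bounded by
$Q_k\rho_BQ_k\le2^{-k}$. Hence $w_{jk}\le2d\,p_j2^{j-k}$, and for any
integer $L\ge0$,
\begin{equation}
\sum_{k-j>L}w_{jk}\le2d\,2^{-L}. \label{tail}
\end{equation}
The same holds with $j$ and $k$ exchanged.

Put $L=\lceil\log(32d/\eps)\rceil$ and $m_0=\lceil\log(4/\eps)\rceil$. The
observers first measure their scales. They then find $\delta=j-k$ by
incremental hashing, a standard device \cite{br}. To every integer $z$
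attach an independent random bit string $g(z)$, known to both. At stage
$r=0,1,\dots$, Alice has revealed the first $m_0+2r$ bits of $g(j)$. Bob
compares them with $g(k+\delta')$ for $2^r$ candidates: $\delta'=0$ if
$r=0$, and $2^{r-1}\le|\delta'|<2^r$ otherwise. He says with one bit
whether there is a match. If there is, he names a matching candidate with
$r$ more bits, and the search ends. They give up after the first stage with
$2^r>L$.

The probability of a false match is at most
$\sum_r2^r2^{-m_0-2r}\le\eps/2$. By Eq.~(\ref{tail}), the probability that
$|\delta|>L$ is at most $\eps/8$. Outside these two events, both observers
know $j$ and $k$.

Suppose that $\delta\ge0$; otherwise their roles are exchanged. Bob
measures an orthonormal basis $v_i$ of the range of $Q_k$. His result $i$
leaves $SA$ in the unnormalized state
\begin{equation}
\bra{v_i}P_j\ket\psi=\sum_{s=1}^d\sqrt{\lambda_{is}}\,
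\ket{\xi_{is}}\ket{x_{is}}, \label{sch}
\end{equation}
written in Schmidt form with vanishing terms omitted. Let
$\Pi_i=\sum_s\proj{x_{is}}$. As in data compression with quantum side
information \cite{dw,rr}, Bob does not send $i$. He sends a random hash
value $h(i)$ of
\[
\ell=\lceil L-|\delta|/2\rceil
\]
bits. Note that $\ell\ge1$, since every candidate has $|\delta'|<2L$. Alice
forms the sum $\Gamma$ of all $\Pi_{i'}$ with that hash value. She measures
the operators $\Gamma^{-1/2}\proj{x_{i's}}\Gamma^{-1/2}$, completed
arbitrarily on the kernel of $\Gamma$, and sends back $s$. She names
$\xi_{i's}$ and Bob names $\xi_{is}$.

The probability that the results are $i$ and $(i,s)$, and that $S$ passes
the test for $\xi_{is}$, is
$\lambda_{is}\bra{x_{is}}\Gamma^{-1/2}\ket{x_{is}}^2$. In the state
$x_{is}$, Jensen's inequality gives
\[
\langle\Gamma^{-1/2}\rangle^2\ge\frac1{\langle\Gamma\rangle}
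\ge2-\langle\Gamma\rangle
=1-\sum_{\substack{i'\ne i\\ h(i')=h(i)}}\langle\Pi_{i'}\rangle.
\]
Now $\sigma=\sum_{i,s}\lambda_{is}\proj{x_{is}}$ is the marginal of
$P_jQ_k\psi$ on $A$. Its trace is $w_{jk}$, and $\sigma\le2^{-j}$. On
averaging over $h$, the contribution of the pair $(j,k)$ to the failure
probability is therefore at most
\begin{align}
2^{-\ell}\sum_{i'}\Tr\Pi_{i'}\sigma
&\le2^{-\ell}\,d\,2^{-j}\rank Q_k\nonumber\\
&\le2d\,q_k\,2^{-L-|\delta|/2}.
\end{align}
For $\delta<0$ we get the same bound with $p_j$ in place of $q_k$. Since
$\sum_\delta2^{-|\delta|/2}<6$, the total is at most
$12d\,2^{-L}\le3\eps/8$. The three sources of failure add up to at most
$\eps$. Some fixed choice of the strings and hash functions does as well as
the average, so that no shared randomness is needed.

It remains to count. A search that ends at stage $r$ uses $m_0+4r+1$ bits.
The candidate found there obeys $\lfloor|\delta'|/2\rfloor\ge4r-12$, whence
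$4r+\ell\le L+12$. A longer search is thus paid for by a shorter hash. The
whole conversation has at most $m_0+L+13+\lceil\log d\rceil$ bits, and a
search that is abandoned stays within this bound too. This is at most
$2\log(d/\eps)+23$, which proves (a).

Could a cleverer conversation approach the $\log d$ bits that suffice when
Alice holds the whole partner? To prove (b), we need the general form of a
protocol. Let $\tau$ be the transcript. Multiplying each observer's Kraus
operators along it, and summing over private records, we get positive
operators $A_{\tau\xi}$ and $B_{\tau\xi'}$. Their tensor product is the
effect for the transcript $\tau$ and the named vectors $\xi,\xi'$. The sums
$A_\tau=\sum_\xi A_{\tau\xi}$ and $B_\tau=\sum_{\xi'}B_{\tau\xi'}$ obey
\begin{equation}
A_\tau\le1,\quad B_\tau\le1,\quad\sum_\tau A_\tau\otimes B_\tau=1.
\label{form}
\end{equation}
With $c$ bits there are at most $2^c$ transcripts. Shared randomness does
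not affect our lower bounds, which hold for each of its values and can be
averaged.

Take $d$ anticommuting Hermitian unitaries $\gamma_t$ on $\mathbb C^n$, the
maximally entangled state $\Phi_n=n^{-1/2}\sum_a\ket{aa}$, and
\begin{equation}
\psi=d^{-1/2}\sum_{t=1}^d\ket t\otimes(\gamma_t\otimes1)\ket{\Phi_n}.
\label{cliff}
\end{equation}
For a unit vector $\xi$, we have
$\langle\xi|\psi\rangle=d^{-1/2}(G\otimes1)\Phi_n$, where
$G=\sum_t\bar\xi_t\gamma_t$. Since $G^\dagger G+GG^\dagger=2$, it follows
that $\|G\|^2\le2$.

Let $\pi_\tau$ be the probability of $\tau$. Let $\alpha_\tau$ be the
probability that $\tau$ occurs and Alice's vector passes the test, and
define $\beta_\tau$ likewise for Bob. Put $a_\tau=\Tr A_\tau/n$ and
$b_\tau=\Tr B_\tau/n$. Then
\[
\alpha_\tau=\frac1d\sum_\xi
\bra{\Phi_n}G^\dagger A_{\tau\xi}G\otimes B_\tau\ket{\Phi_n}
\le\frac{2a_\tau}d,
\]
by $B_\tau\le1$. Similarly, $G^\dagger A_\tau G\le2$ gives
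$\beta_\tau\le2b_\tau/d$. Therefore
\begin{equation}
\alpha_\tau+\beta_\tau-\pi_\tau\le\min(\alpha_\tau,\beta_\tau)
\le\frac2d\sqrt{a_\tau b_\tau}. \label{low}
\end{equation}
The trace of Eq.~(\ref{form}) says that $\sum_\tau a_\tau b_\tau=1$.
Summing Eq.~(\ref{low}) with the Cauchy-Schwarz inequality, we obtain
$1-2\eps\le(2/d)\,2^{c/2}$. This proves (b). Dividing the partner between
the observers can double the price of agreement but, apart from an additive
constant, it can do no worse.

EPR, however, asked for predictions made with \emph{certainty}. Can the
error be removed altogether? It can, if we count bits on the average, as
Shannon did.

\medskip\noindent\textbf{Theorem 2.} \emph{For every $\psi$ there is a
protocol with error zero, consisting of one message each way, whose mean
length is less than $3\log d+4$ bits. For the state (\ref{cliff}), any
protocol with error zero has mean length at least $2\log d-2$.}
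\medskip

Write $\psi=\sum_t\ket t\ket{\chi_t}$. The operators
$K_{st}=\Tr_A\ket{\chi_t}\bra{\chi_s}$ satisfy $K_{st}^\dagger=K_{ts}$, so
that their span is generated by $d^2$ Hermitian operators $H_a$ on $B$. Put
$D=d^2+1$. We build an orthonormal basis of $B$, divided into classes, by a
weighted version of the greedy construction of Knill, Laflamme, and Viola
\cite{klv}.

Let $V$ be the orthogonal complement of the classes already built, and let
$\mu_1\ge\mu_2\ge\cdots$ be the eigenvalues of $\rho_B$ compressed to $V$,
followed by zeros. Choose $v_1,v_2,\dots$ in turn. The vector $v_l$
maximizes $\bra v\rho_B\ket v$ among the unit vectors of $V$ that are
orthogonal to $v_{l'}$ and to all $H_av_{l'}$, for $l'<l$. The class is
closed when no such vector is left. At step $l$ there are at most $(l-1)D$
linear constraints. By the min-max principle,
$\bra{v_l}\rho_B\ket{v_l}\ge\mu_{(l-1)D+1}$, and if no vector is left this
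eigenvalue vanishes. The class therefore has probability at least
\[
\sum_l\mu_{(l-1)D+1}\ge\frac1D\sum_l\mu_l.
\]
Each class takes at least the fraction $1/D$ of the remaining probability.
If we number the classes from zero, the probability of those numbered $N$
or higher is at most $(1-1/D)^N$.

Bob measures this basis and announces only the class. He divides its number
by $2^{\lceil\log D\rceil}$, and sends the quotient $u$ in unary and the
remainder in binary. This takes $u+1+\lceil\log D\rceil$ bits. As
$\Pr(u\ge t)\le e^{-t}$, the mean of $u$ is less than $0.6$.

For distinct vectors $v_i,v_{i'}$ of one class, all
$\bra{v_i}K_{st}\ket{v_{i'}}$ vanish. These numbers are the scalar products
of the vectors $\langle v_{i'}|\chi_s\rangle$ and
$\langle v_i|\chi_t\rangle$ in $A$. Hence, if we decompose
$\langle v_i|\psi\rangle$ as in Eq.~(\ref{sch}), \emph{all} the $x_{is}$ of
one class are orthonormal. Alice measures a basis that contains them. She
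obtains Bob's result $i$ with certainty, together with some $s$, which she
sends back. The state of $S$ is now exactly $\xi_{is}$, and both know it.
The mean length is less than
$\lceil\log D\rceil+\lceil\log d\rceil+1.6<3\log d+4$. For a spin
$\frac12$, it is less than six bits.

For the lower bound, error zero means $\alpha_\tau=\beta_\tau=\pi_\tau$,
and Eq.~(\ref{low}) gives $\sum_\tau\pi_\tau^2\le4/d^2$. The mean length is
at least the Shannon entropy of the transcript, which is at least
$-\log\sum_\tau\pi_\tau^2\ge2\log d-2$. This completes the proof.

Here $S$ need not be a real particle; it may be any purifying system.
Thus \emph{every bipartite state of rank $d$ can be measured completely,
each observer learning the other's result, with fewer than $3\log d+4$ bits
on average}. The bound depends only on how far the joint description is
from being pure.

There is one more ingredient in the EPR argument: Alice may \emph{choose}
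which spin component she will predict. Our observers had no such choice.
What does it cost? Let $S$ be a spin $\frac12$, and let
\[
\psi=(\ket0\ket{\phi_0}+\ket1\ket{\phi_1})/\sqrt2,
\]
with $\phi_0,\phi_1$ orthonormal. To predict $\sigma_z$ is to distinguish
$\phi_0$ from $\phi_1$, the problem of Refs.~\cite{wshv,ga}. Let
$P_{\rm err}$ be the probability that a designated observer guesses wrongly.

It is known that superpositions of very different amounts of entanglement
are costly to create or detect \cite{hw,hl}. Coudron and Harrow expressed
the cost of state conversion by a distance between the logarithms of
Schmidt coefficients, and showed that short protocols are insensitive to
coherence between distant scales \cite{ch}. I use their idea in the lower
bound below. For our task the relevant object is different: it is the way
in which the vanishing overlap $\langle\phi_0|\phi_1\rangle$ is distributed
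over the scales.

Cut the integers into windows $I$ of $W$ consecutive values, with an offset
$\theta\in\{0,\dots,W-1\}$. Put $Q_I=\sum_{k\in I}Q_k$, and
\begin{equation}
f_\theta=\sum_I\big|\bra{\phi_0}Q_I\ket{\phi_1}\big|,\qquad
f(W)=\frac1W\sum_\theta f_\theta.
\end{equation}

\noindent\textbf{Theorem 3.} \emph{Let $W$ be a positive integer and
$0<\eps<1$.}

\emph{(a) One message from Bob, of at most $W+2\log(1/\eps)+12$ bits, lets
Alice guess with $P_{\rm err}\le3f(W)+\eps$.}

\emph{(b) Every protocol of $c$ bits, with any number of rounds, has}
\begin{equation}
P_{\rm err}\ge\frac{f(W)^2}4-\frac{2c+2\log W+10}W. \label{conv}
\end{equation}

To prove (a), fix $\theta$ with $f_\theta\le f(W)$, and put
$L=\lceil\log(40/\eps)\rceil$. Every matrix has a constant diagonal in some
orthonormal basis (see \cite{wshv,ga}). Apply this to
$\Tr_A\ket{\phi_1}\bra{\phi_0}$, compressed to the range of each $Q_I$. We
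get a basis $v_i$ of $B$ such that the vectors
$u_{it}=\langle v_i|\phi_t\rangle$ obey
$\sum_i|\langle u_{i0}|u_{i1}\rangle|=f_\theta$.

If $v_i$ belongs to the window whose least element is $\kappa$, let
$u'_{it}=\sum_{j\ge\kappa-L}P_ju_{it}$. By Eq.~(\ref{tail}),
\[
\eta:=\tfrac12\sum_{i,t}\|u_{it}-u'_{it}\|^2\le4\cdot2^{-L}\le\eps/10.
\]
Let $\Pi_i$ project on the span of $u'_{i0}$ and $u'_{i1}$. Then
$\Tr\Pi_i\rho_A\le2^{1+L-\kappa}$, while
$\rank Q_I\le2^{\kappa+W}\Tr Q_I\rho_B$. Hence
\begin{equation}
\sum_i\Tr\Pi_i\rho_A\le2^{W+L+1}. \label{false}
\end{equation}
Helstrom's measurement splits $\Pi_i$ into two projectors $Y_{i0}+Y_{i1}$,
with
\[
e_i:=\sum_t\bra{u'_{it}}Y_{i,1-t}\ket{u'_{it}}
=\tfrac12\Big(p-\sqrt{p^2-4o^2}\Big)\le o,
\]
where $p=\sum_t\|u'_{it}\|^2$ and $o=|\langle u'_{i0}|u'_{i1}\rangle|$.
Also,
$o\le|\langle u_{i0}|u_{i1}\rangle|+\frac12\sum_t\|u_{it}-u'_{it}\|^2$, so
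that $\sum_ie_i\le f_\theta+\eta$.

Bob measures his basis and sends a random hash of $i$, with
$\ell=W+L+4+\lceil\log(1/\eps)\rceil$ bits. Alice forms $\Gamma$ as before,
measures the operators $\Gamma^{-1/2}Y_{i't'}\Gamma^{-1/2}$, and guesses
$t'$. The Hayashi-Nagaoka inequality \cite{hn} states that
\[
1-\Gamma^{-1/2}Y\Gamma^{-1/2}\le2(1-Y)+4(\Gamma-Y)
\]
whenever $0\le Y\le1$ and $Y\le\Gamma$. Take $Y=Y_{it}$, evaluate in
$u_{it}$, and sum over $i,t$ with weight $\frac12$. On averaging over the
hash function and using Eq.~(\ref{false}), we get
\[
P_{\rm err}\le2\eta+3\sum_ie_i+2^{W+L+3-\ell}\le3f_\theta+\eps.
\]
Fixing a good hash function proves (a).

To prove (b), let $Z$ be the effect for the guess 0 minus that for the
guess 1. Then $\|Z\|\le1$, and $Z$ is a sum of at most $2^c$ tensor
products of contractions, one for each transcript. Moreover,
\[
1-2P_{\rm err}=\tfrac12\big(\bra{\phi_0}Z\ket{\phi_0}
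-\bra{\phi_1}Z\ket{\phi_1}\big).
\]
Let $\phi$ be either of the two states, and put
$F_m=\sum_k\bra\phi Q_kZQ_{k+m}\ket\phi$. The marginal of $\phi$ on $B$ is
at most $2\rho_B$. By Eq.~(\ref{rank}), the Schmidt coefficients of
$Q_k\phi$ add up to at most $2^{(k+2)/2}q_k$. Those of $Q_{k+m}\phi$ are
each at most $2^{(1-k-m)/2}$, and a product of contractions cannot raise
the largest one. A scalar product is bounded by the product of these two
quantities. Together with $F_{-m}=\bar F_m$, this gives
\begin{equation}
|F_m|\le2^{c+(3-|m|)/2}. \label{decay}
\end{equation}

Let $Z_W$ be the mean of $\sum_IQ_IZQ_I$ over the offset. Then
$\|Z_W\|\le1$, and
\[
\bra\phi Z-Z_W\ket\phi=\sum_m\min(1,|m|/W)\,F_m.
\]
Compare this with $M/W$ times the same expression for a width $M\le W$,
whose modulus is at most 2. The coefficients agree for $|m|\le M$, and
differ by at most 1 elsewhere. By Eq.~(\ref{decay}),
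\[
\big|\bra\phi Z-Z_W\ket\phi\big|\le2M/W+14\cdot2^{c-M/2}.
\]
This holds trivially for $M>W$ as well. With
$M=\lceil2c+2\log W+8\rceil$, the right side is at most
$\Delta=(4c+4\log W+19)/W$.

For a given offset, the two states $\sum_IQ_I\proj{\phi_t}Q_I$ have root
fidelity $f_\theta$. Their trace distance is thus at most
$(1-f_\theta^2)^{1/2}\le1-f_\theta^2/2$ \cite{fg}. Averaging over $\theta$,
we obtain $1-2P_{\rm err}\le1-f(W)^2/2+\Delta$, and Eq.~(\ref{conv})
follows.

Theorem 3 gives a necessary and sufficient condition. \emph{A family of
orthogonal pairs can be distinguished, at each positive error, with a
bounded number of bits if and only if $f(W)\to0$ uniformly on the family as
$W\to\infty$.} It also limits the value of dialogue. If $c$ bits achieve
an error $\eps\le\frac12$, then $f(W)\le\sqrt{8\eps}$ for some
$W=O([c+\log(1/\eps)]/\eps)$, and a single message of that order of length
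achieves error $O(\sqrt\eps)$.

Two examples show the extremes. For orthogonal maximally entangled states
there is only one scale, and $f(1)=0$. Then $2\log(1/\eps)+13$ bits suffice
in every dimension. On the other hand, let
$\phi_{0,1}=(\ket{00}\pm\Phi_n)/\sqrt2$, with $\Phi_n$ supported on $n$
further levels, a pair of the kind familiar from Ref.~\cite{hl}. Here
$f(W)=1$ for $W\le\lfloor\log n\rfloor$, and predicting $\sigma_z$ with
error $\frac18$ takes $\Omega(\log n)$ bits. Yet each observer can predict
$\sigma_x$ without any message. Agreement on \emph{some} state is always
cheap, but the choice of that state may not be.

Finally, is there anything special about having two laboratories? There is.

\medskip\noindent\textbf{Theorem 4.} \emph{There is a constant $K$ with the
following property. For every $n$, there is a pure state of a spin
$\frac12$ and three laboratories of dimension $n$ such that, after $c$ bits
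have been broadcast, no observer can name a vector that passes the test
with probability above $\frac12+K2^c/\sqrt n$.}
\medskip

The proof is a concentration argument, in the spirit of Bri\"et and
Vidick's construction of tripartite Bell inequalities \cite{bv}. Choose
$\psi$ uniformly at random. For a Pauli matrix $\sigma_\mu$ and Hermitian
contractions $X_1,X_2,X_3$, the quantity
$T=\bra\psi\sigma_\mu\otimes X_1\otimes X_2\otimes X_3\ket\psi$ has mean
zero and is 2-Lipschitz in $\psi$. By L\'evy's lemma \cite{as},
$\Pr(|T|>y)\le2\exp(-\kappa_0n^3y^2)$, with a universal $\kappa_0>0$. The
Hermitian contractions have a $\frac16$-net, in operator norm, of at most
$13^{n^2}$ points. For $y=K_0/\sqrt n$ with $K_0$ large enough, the union
bound yields a $\psi$ with $|T|\le y$ for all $\mu$ and all triples of net
points. As $T$ is trilinear, $|T|\le2y$ for all Hermitian contractions.

If Alice's vector $\xi$ has Bloch components $r_\mu(\xi)$, put
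$A^\mu_\tau=\sum_\xi r_\mu(\xi)A_{\tau\xi}$, a Hermitian contraction. With
$C_\tau$ the third observer's operator, her probability of success is
\[
\tfrac12+\tfrac12\sum_{\tau,\mu}
\bra\psi\sigma_\mu\otimes A^\mu_\tau\otimes B_\tau\otimes C_\tau\ket\psi
\le\tfrac12+3\cdot2^cy.
\]
The same holds for the other observers, and the theorem is proved.

Some gaps remain. I have not determined whether the coefficient of $\log d$
at error zero is 2, 3, or something between. The dependence on $\eps$ in
Theorem 1 is not shown to be optimal, and the two bounds of Theorem 3 match
only up to the losses stated above.

To sum up, two observers may well describe one particle differently. But if
they jointly hold everything with which it is entangled, they can always
reach the same pure description without touching it, at a price bounded by
the size of the particle alone. For three observers there is no such bound.

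\end{document}
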